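# Two pointwise inequalities and the optimality theorem for weighted Hardy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mihula characterized the rearrangement-invariant spaces that are optimal targets for a weighted Hardy operator. We derive his theorem from two elementary pointwise inequalities and textbook facts. The proof needs neither weighted inequalities for supremum operators, nor Calderón couples, nor duality of interpolation spaces. It also weakens one hypothesis and extends the interpolation characterization to the half-line. The same method proves his iteration theorem in pointwise form.

## 1. The theorem and what is new

Let $0<L\le\infty$. All functions are defined on $(0,L)$, and $\int$ means $\int_0^L$. An *r.i. space* is a rearrangement-invariant Banach function space in the sense of [BS], so it has the Fatou property. We write $X'$ for the associate space, $f^*$ for the nonincreasing rearrangement, and $h\sim f$ if $h\ge0$ and $h^*=f^*$. The symbols $\lesssim$ and $\approx$ denote inequality and equivalence up to constant factors.

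The *optimal target* for an operator and a domain $Z$ is the smallest r.i. space into which the operator maps $Z$ boundedly. The *optimal domain* for a target $Y$ is the largest r.i. space mapped boundedly into $Y$. We write $X\in\operatorname{Int}(X_0,X_1)$ if $X_0\cap X_1\subset X\subset X_0+X_1$ and every linear operator on $X_0+X_1$ that is bounded on $X_0$ and on $X_1$ is bounded on $X$. A weight $w$ satisfies the *averaging condition* if $\int_0^t w\lesssim t\,w(t)$ for a.e. $t$.

Let $\nu$ be an increasing bijection of $(0,L)$, let $\mu=\nu^{-1}$, and let $\xi>0$ be measurable with $\Xi(t)=\int_0^t\xi<\infty$ for $t<L$. Put $v=1/(\Xi\circ\mu)$ and

$$Hf(t)=\int_{\nu(t)}^L|f|\,v,\qquad Rg(t)=v(t)\int_0^{\mu(t)}|g|,\qquad Tg(t)=\xi(t)\operatorname*{ess\,sup}_{t\le s<L}\frac{g^*(s)}{\xi(s)},$$

$$\varrho(f)=\sup_{h\sim f}\|Hh\|_X,\qquad \|f\|_\Lambda=\int f^*\xi .$$

**Theorem 1.** *Suppose that*

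- *(H1) there is $D$ with $\mu(t)\le D\mu(t/2)$ for all $t\in(0,L)$;*
- *(H2) $\xi$ is equivalent to a nonincreasing function;*
- *(H3) $\xi$ and $v$ satisfy the averaging condition.*

*Then the following are equivalent for every r.i. space $X$.*

- *(i) $T$ is bounded on $X'$.*
- *(ii) $\varrho(f)\lesssim\|Hf^*\|_X$ for all $f\ge0$.*
- *(iii) $X$ is the optimal target for $H$ and some r.i. space.*
- *(iv) $X'$ is the optimal domain for $R$ and some r.i. space.*
- *(v) $\|g\|_{X'}\approx\sup\{\int h\,Rg^*:\ h\ge0,\ \varrho(h)\le1\}$ for all $g\ge0$.*
- *(vi) $X\in\operatorname{Int}(\Lambda,L^\infty)$.*

### Previous results

For power weights, results of this kind are due to Kerman and Pick [KP1, KP2] and to Edmunds, Mihula, Musil and Pick [EMMP]. The general result is Mihula's [M, Theorem 3.23], the central theorem of that paper. I know of no other proof in that generality. Kubíček [K] later treated (i)⇔(iii) for $L=1$, $\nu=\mathrm{id}$ and a class of isoperimetric weights, together with a counterpart for domains.

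Theorem 1 contains Mihula's theorem. He assumes (H3) and the following.

- For some $\theta>1$, the ratio $\mu(\theta t)/\mu(t)$ is bounded near $0$, and likewise near $\infty$ if $L=\infty$. This gives (H1) by iteration and continuity.
- The function $(1/\xi)\circ\mu$ is equivalent to a quasiconcave function $q$, meaning that $q$ is nondecreasing and $q(t)/t$ is nonincreasing. This gives (H2).
- If $L=\infty$, then $\nu$ satisfies a growth condition, which we do not use.

He includes (vi) only for $L<\infty$. Also, for $v(t)=t^{\beta-1}$ and $\nu(t)=t^\gamma$ with $0<\beta<1$, he needs $1\le\beta+1/\gamma\le2$, whereas Theorem 1 needs only the lower bound.

### What is new

The main contribution is the proof. The two inequalities (4) and (5) of Lemma 3 replace the difficult parts of the earlier argument.

| Step | In [M] | Here |
|---|---|---|
| (vi)⇒(i) | Duality of interpolation spaces, the weighted supremum inequality [GOP, Thm 3.2], a $K$-functional estimate, and the Cwikel–Nilsson theorem [CN] | Choose a maximizer in (5) |
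| (iv)⇒(i) | [GOP, Thm 3.2] and [EMMP, Lemma 4.10] | Integrate (5) and apply (4) |
| (ii)⇒(v) | Two successive optimal-space constructions and a two-sided norm estimate on step functions | Integrate (4) |
| $\varrho$ is a norm | Proposition 3.5, using measure-preserving maps and a covering argument | A supremum of Lorentz norms; no explicit finiteness criterion is needed |

Some easy steps are kept from [M] and reproved below: (i)⇒(ii), (iii)⇔(iv), and the use of Hardy's lemma in (i)⇒(vi). Testing on step functions comes from [EMMP, Lemma 4.9]. Our use of (4) in Step 5 is a pointwise form of norm estimates in [KP1, Theorem 3.9] and [EMMP, Lemma 4.10]. Dyadic discretization and linearization by a maximizer are classical devices.

## 2. Preliminaries

Besides elementary properties of $f^*$, we use only the following facts from [BS].

- **(F1)** $X''=X$ and $\|f\|_X=\sup_{\|g\|_{X'}\le1}\int|fg|=\sup_{\|g\|_{X'}\le1}\int f^*g^*$. Inclusions between r.i. spaces are continuous and are reversed by taking associates. (Ch. 1, §§1–2; Ch. 2, §4.)
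- **(F2)** $\sup_{h\sim f}\int h|g|=\int f^*g^*$. This is the Hardy–Littlewood inequality together with its sharpness. (Ch. 2, Theorems 2.2 and 2.7.)
- **(F3)** Hardy's lemma: if $f,h\ge0$ and $\int_0^th\le\int_0^tf$ for all $t$, then $\int hw\le\int fw$ for every nonincreasing $w\ge0$. Consequently $f\mapsto\int f^*w$ is subadditive. (Ch. 2, §3.)
- **(F4)** If $\int_0^th^*\le\int_0^tf^*$ for all $t$, then $\|h\|_X\le\|f\|_X$. In particular, $\|f^*(c\,\cdot)\|_X\le c^{-1}\|f\|_X$ for $0<c\le1$. (Ch. 2, Theorem 4.6.)
- **(F5)** If $X\in\operatorname{Int}(X_0,X_1)$, then the linear operators that are contractions on both $X_0$ and $X_1$ are uniformly bounded on $X$. This is a consequence of the closed graph theorem. (Ch. 3, Proposition 1.11.)

The function $Hh$ is always nonincreasing, and $Rg\le Rg^*$. Fubini's theorem gives

$$\int g\,Hh=\int h\,Rg\qquad(g,h\ge0).\tag{1}$$

By the definition of the rearrangement,

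$$F\ge\lambda\ \text{ on a set of measure greater than } t\quad\Longrightarrow\quad F^*(t)\ge\lambda.\tag{2}$$

**Lemma 2.** *(a) If $\varrho$ is finite at some $f\ne0$, then $\varrho$ is an r.i. norm.*

*(b) An r.i. space $Z$ is the optimal domain for $R$ and $Y$ if and only if $\|g\|_Z\approx\|Rg^*\|_Y$ for all $g$.*

*Proof.* By (F1), (1) and (F2),

$$\varrho(f)=\sup_{\|g\|_{X'}\le1}\ \sup_{h\sim f}\int h\,Rg^*=\sup_{\|g\|_{X'}\le1}\int f^*\,(Rg^*)^*,\qquad \|Rf^*\|_Y=\sup_{\|h\|_{Y'}\le1}\int f^*\,Hh .$$

So both functionals have the form $N(f)=\sup_w\int f^*w$, with nonincreasing weights $w\ge0$ that are not all zero. Such an $N$ is homogeneous, monotone and rearrangement invariant, has the Fatou property, and is subadditive by (F3).

Suppose that $N(f_0)<\infty$ for some $f_0\ne0$. Choose $a,c>0$ such that $f_0^*$ and one of the weights both dominate $c\chi_{(0,a)}$. If $|E|\le a$, then $N(\chi_E)<\infty$ and $c\int_E|f|\le N(f)$ for all $f$. Every set of finite measure is a finite union of such sets, so $N$ is an r.i. norm. This proves (a).

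If $Z$ is optimal, then $\|Rg^*\|_Y\lesssim\|g\|_Z$, so the left side is an r.i. norm. Since $Rg\le Rg^*$, the operator $R$ maps the corresponding space into $Y$, and optimality gives the reverse inequality. Conversely, the equivalence implies that $R:Z\to Y$ is bounded. If $R:W\to Y$ is bounded too, then $\|g\|_Z\lesssim\|Rg^*\|_Y\lesssim\|g\|_W$. ∎

## 3. The two inequalities

Replacing $\xi$ by an equivalent function changes $v,H,R,T,\varrho$ and $\|\cdot\|_\Lambda$ only by bounded factors. We therefore assume that $\xi$ is nonincreasing. Put $V(t)=\int_0^tv$. Taking limits from the right in (H3), we find $A$ such that

$$\Xi(t)\le At\,\xi(t),\qquad V(t)\le At\,v(t)\qquad\text{for all }t\in(0,L).\tag{3}$$

Since $g^*$ is right-continuous and $1/\xi$ is nondecreasing, the essential supremum in $T$ is a supremum. Both $Tg$ and $Tg/\xi$ are nonincreasing, and $Tg\ge g^*$.

The letter $b$ will range over the numbers $2^k$ $(k\in\mathbb Z)$ if $L=\infty$, and over $2^{-k}L$ $(k\ge0)$ if $L<\infty$. The intervals $[b/2,b)$ partition $(0,L)$, and the intervals $J_b=(b/4,b/2)$ are disjoint. For $g=g^*$ put

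$$G(x)=\int_0^xg,\qquad \gamma_b=\frac1{\Xi(b)}\int_{J_b}g .$$

**Lemma 3.** *If $g=g^*$, then*

$$Rg(r)\ge D^{-1}Rg(s)\qquad(s/2\le r\le s<L),\tag{4}$$

$$Tg(t)\le4A\,\xi(t)\,\sup_{b>t}\gamma_b\qquad(0<t<L).\tag{5}$$

*Proof.* In (4) we have $v(r)\ge v(s)$. By (H1) and the monotonicity of $g$, we also have $G(\mu(r))\ge G(\mu(s)/D)\ge G(\mu(s))/D$.

For (5), let $s\ge t$ and choose $b$ with $s\in[b/2,b)$, so that $b>t$. Then

$$g(s)\le\frac4b\int_{J_b}g\qquad\text{and}\qquad\frac{\Xi(b)}b\le\frac{\Xi(s)}s\le A\xi(s).$$

Hence $g(s)/\xi(s)\le4A\gamma_b$. ∎

## 4. Proof of Theorem 1

Throughout this section $g=g^*$. This suffices in (i), in (v), and when computing norms by (F1).

**Step 1: (i)⇒(ii).** The value $RTg(t)$ is the mean of the nonincreasing function $Tg/\xi$ over $(0,\mu(t))$ with respect to $\xi(x)\,dx$. Hence $RTg$ is nonincreasing. For $h\sim f$, (1) and (F2) give

$$\int g\,Hh=\int h\,Rg\le\int h\,RTg\le\int f^*\,RTg=\int Tg\,Hf^*\lesssim\|g\|_{X'}\|Hf^*\|_X .$$

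Since $Hh$ is nonincreasing, (ii) follows from (F1).

**Step 2: (ii)⇒(v).** The supremum in (v) is at most $\|g\|_{X'}$, because $\int h\,Rg=\int g\,Hh\le\|g\|_{X'}\varrho(h)$.

For the converse, take a finite sum $f=\sum c_i\chi_{(0,\mu(a_i))}$ with $c_i>0$, $a_i\in(0,L)$ and $\|f\|_X\le1$. Put

$$h=\sum\frac{c_i}{V(a_i)}\chi_{(0,a_i)} .$$

Then $h=h^*$ and $Hh\le f$, so $\varrho(h)\lesssim1$ by (ii). Integrating (4) over $(a_i/2,a_i)$ and using (3), we get

$$\int h\,Rg\ge\sum\frac{c_i}{V(a_i)}\cdot\frac{a_iv(a_i)}{2D}\,G(\mu(a_i))\ge\frac1{2AD}\int fg .$$

By (F1) and monotone convergence, the supremum of $\int fg$ over these $f$ is $\|g\|_{X'}$.

**Step 3: (v)⇒(iv).** By (v), $\varrho$ is finite at some nonzero function. So it is the norm of an r.i. space $Z$, by Lemma 2(a). Now (v) reads $\|g\|_{X'}\approx\|Rg^*\|_{Z'}$, and Lemma 2(b) applies.

**Step 4: (iii)⇔(iv).** By (1) and (F1), $H:Z\to W$ is bounded exactly when $R:W'\to Z'$ is. Taking associates is an involution that reverses inclusions. So $X$ is the smallest target for $H$ and $Z$ exactly when $X'$ is the largest domain for $R$ and $Z'$.

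**Step 5: (iv)⇒(i).** Fix $t$ and put $x=\mu(t)$. By (5),

$$Tg\le4A\,\xi\,\Big(\sum_{b\le x}\gamma_b\chi_{(0,b)}+\sup_{b>x}\gamma_b\Big).$$

Integrate over $(0,x)$ and divide by $\Xi(x)$:

$$RTg(t)\le4A\Big(\frac1{\Xi(x)}\sum_{b\le x}\int_{J_b}g+\sup_{b>x}\gamma_b\Big)\le8A\sup_{x\le y<L}\frac{G(y)}{\Xi(y)}=8A\sup_{s\ge t}Rg(s).$$

Here we used the disjointness of the $J_b$ and, for $b>x$, the bound $\gamma_b\le G(y)/\Xi(y)$ with $y=\max\{x,b/2\}$.

For $s\ge t$, (4) says that $Rg\ge Rg(s)/D$ on an interval of length $s/2>t/3$. So (2) gives

$$RTg(t)\le8AD\,(Rg)^*(t/3).$$

If $X'$ is the optimal domain for $R$ and $Y$, then Lemma 2(b) and (F4) yield

$$\|Tg\|_{X'}\approx\|RTg\|_Y\le24AD\,\|Rg\|_Y\approx\|g\|_{X'} .$$

Thus (i)–(v) are equivalent.

**Step 6: (vi)⇒(i).** Let $g\in X'$. Since $T(g\chi_{(0,n)})\uparrow Tg$, the Fatou property lets us assume that $g$ has bounded support. Then for each $t$ only finitely many $b>t$ have $\gamma_b\ne0$, so the supremum in (5) is attained.

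Let $E_b$ be the set of those $t$ for which $b$ is the least maximizer. Each $E_b$ is a union of dyadic intervals contained in $(0,b)$, and these sets partition $(0,L)$. Define a linear operator on $\Lambda+L^\infty$ by

$$Sf=\sum_b\frac{\chi_{J_b}}{\Xi(b)}\int_{E_b}f\xi .$$

It is a contraction on $L^\infty$, because the $J_b$ are disjoint and $E_b\subset(0,b)$. It is also a contraction on $\Lambda$, because $\|\chi_{J_b}\|_\Lambda\le\Xi(b)$ gives $\|Sf\|_\Lambda\le\int|f|\xi\le\|f\|_\Lambda$. By (F5), its norm on $X$ is at most a constant $C$ independent of $g$. For $f\ge0$ in $X$, (5) gives

$$\int f\,Tg\le4A\sum_b\gamma_b\int_{E_b}f\xi=4A\int g\,Sf\le4AC\,\|g\|_{X'}\|f\|_X .$$

This is (i).

**Step 7: (i)⇒(vi).** Put $N_t(f)=\int_0^tf^*\xi$. If $N_t(h)\le N_t(f)$ for all $t$, then Hardy's lemma with the weight $Tg/\xi$ gives $\int h^*g\le\int h^*\,Tg\le\int f^*\,Tg$. Hence

$$N_t(h)\le N_t(f)\ \text{ for all }t\quad\Longrightarrow\quad\|h\|_X\le\|T\|_{X'\to X'}\|f\|_X.\tag{6}$$

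Fix $a\in(0,L)$. If $h\in\Lambda\cap L^\infty$, then for large $c$ and all $t$,

$$N_t(h)\le\min\{\Xi(t)\|h\|_\infty,\ \|h\|_\Lambda\}\le N_t(c\chi_{(0,a)}).$$

So $\Lambda\cap L^\infty\subset X$ by (6).

Now let $f\in X$ and $t\in(0,L)$. The function $T\chi_{(0,t)}\in X'$ is a positive multiple of $\xi\chi_{(0,t)}$, so $N_t(f)<\infty$. Cut $f$ at height $f^*(t)$: put $f_1=\operatorname{sgn}(f)\min\{|f|,f^*(t)\}$ and $f_0=f-f_1$. Since $f_0^*=(f^*-f^*(t))_+$,

$$\|f_0\|_\Lambda+\Xi(t)\|f_1\|_\infty\le N_t(f).$$

In particular $X\subset\Lambda+L^\infty$. If a linear operator $P$ is a contraction on $\Lambda$ and on $L^\infty$, then

$$N_t(Pf)\le N_t(Pf_0)+N_t(Pf_1)\le\|f_0\|_\Lambda+\Xi(t)\|f_1\|_\infty\le N_t(f).$$

By (6), $P$ is bounded on $X$. This completes the proof of Theorem 1. ∎

## 5. The other theorems of [M]

This section is not needed for Theorem 1. It shows that the method also gives the three remaining theorems of [M]. Hypotheses (H1)–(H3) are no longer in force. We write

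$$R_{u,v,\nu}g(t)=v(t)\int_0^{\nu(t)}|g|u,\qquad H_{u,v,\nu}f(t)=u(t)\int_{\nu(t)}^L|f|v,\qquad U(t)=\int_0^tu .$$

### 5.1. Iteration

The norm equivalence below is [M, Theorem 3.26], which extends [CP, Theorem 3.4]. Its proof in [M] uses duality, an auxiliary optimal space, and two applications of [GOP]. We obtain it from a pointwise estimate.

**Theorem 4.** *Let $\nu_1,\nu_2$ be increasing bijections of $(0,L)$ with $\nu_2(t)\le D\nu_2(t/2)$. Let $u_1,u_2>0$ be nonincreasing, let $v_1,\xi>0$ be measurable with $\Xi$ finite, and let $v_2=1/(\Xi\circ\nu_2)$. Put*

$$\nu=\nu_2\circ\nu_1,\quad w=\nu_1\cdot(u_1\circ\nu_1)\cdot v_1,\quad v=\frac{w}{\Xi\circ\nu},\quad p=v\cdot(U_2\circ\nu),\quad \eta=\frac1{p\circ\nu^{-1}} .$$

*Assume that $u_1v_2$ satisfies the averaging condition, that $\eta$ and $\eta/\xi$ are equivalent to nonincreasing functions, and that for a.e. $t$*

$$\int_0^t\eta u_2\lesssim\eta(t)U_2(t),\qquad t\,p(t)\lesssim\int_0^tp .$$

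*Then there is $c\in(0,1)$ such that $P=R_{u_1,v_1,\nu_1}\big((R_{u_2,v_2,\nu_2}f^*)^*\big)$ and $Q=R_{u_2,v,\nu}f^*$ satisfy*

$$Q(t)\lesssim P(t)\lesssim Q^*(ct)$$

*uniformly in $f$ and $t$. In particular, $\|P\|_X\approx\|Q\|_X$ for every r.i. space $X$.*

*Proof.* If $U_2\equiv\infty$, then $P$ and $Q$ are both zero or both infinite, so assume that $U_2$ is finite. Taking limits from the right, we may assume that the a.e. hypotheses hold everywhere. Put $F=R_{u_2,v_2,\nu_2}f^*$, so that $Q=w\cdot(F\circ\nu_1)$.

*Lower bound.* The proof of (4), applied to $f^*u_2$, gives $F\ge F(s)/D$ on $(s/2,s)$. By (2), $\int_0^sF^*u_1\ge s\,u_1(s)F(s)/(2D)$. Taking $s=\nu_1(t)$ gives $Q\le2DP$.

*Upper bound.* Fix $s$ and let $m=\sup_{x\ge s}F(x)$. Since $F/v_2$ is nondecreasing, $F\le m\max\{v_2/v_2(s),1\}$. This majorant is nonincreasing, so it also bounds $F^*$. The averaging condition now gives $\int_0^sF^*u_1\lesssim s\,u_1(s)\,m$, that is,

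$$P(t)\lesssim w(t)\sup_{\tau\ge t}F(\nu_1(\tau)).$$

With $x=\nu(t)$ we have

$$\frac1{w(t)}=\frac{\eta(x)U_2(x)}{\Xi(x)}\approx\frac1{\Xi(x)}\int_0^x\frac{\eta u_2}{\xi}\,\xi .$$

Up to constants, this is a weighted mean of a nonincreasing function. So $w$ is equivalent to a nondecreasing function, and therefore $P(t)\lesssim\sup_{\tau\ge t}Q(\tau)$.

Choose $K\ge1$ such that, for all $\tau$, we have $p\le Kp(\tau)$ on $(0,\tau)$ and $\tau p(\tau)\le K\int_0^\tau p$. Let $E=\{r<\tau:\ p(r)\ge p(\tau)/(2K)\}$. Splitting the integral over $E$ and its complement gives $\tau/K\le K|E|+\tau/(2K)$. Hence $|E|\ge\tau/(2K^2)$.

The function $Q/p$ is a weighted mean of $f^*$ over $(0,\nu(\cdot))$, so it is nonincreasing. Thus $Q\ge Q(\tau)/(2K)$ on $E$. By (2), $Q(\tau)\le2K\,Q^*(t/(3K^2))$ for every $\tau\ge t$. This proves the upper bound, and (F4) gives the norm equivalence. ∎

### 5.2. The associate couple

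Let $\xi$ satisfy (H2) and the averaging condition, and put $\|k\|_M=\sup_t\Xi(t)^{-1}\int_0^tk^*$. We show that, for every $L$, conditions (i) and (vi) are equivalent to each other and to $X'\in\operatorname{Int}(L^1,M)$. This contains [M, Theorem 3.16].

Normalize $\xi$ as in Section 3. Steps 6 and 7 involve only $\xi$, so (i)⇔(vi).

The transpose of the operator in Step 6 is

$$S'k=\xi\sum_b\frac{\chi_{E_b}}{\Xi(b)}\int_{J_b}k .$$

It is a contraction on $L^1$ because $E_b\subset(0,b)$, and on $M$ because $|S'k|\le\|k\|_M\,\xi$. Inequality (5) says that $Tg\le4A\,S'g$. So $X'\in\operatorname{Int}(L^1,M)$ implies (i), by (F5).

Conversely, assume (i). Fix $a\in(0,L)$ and recall that $\xi\chi_{(0,a)}\in X'$. Every $k\in L^1\cap M$ satisfies $\int_0^tk^*\lesssim\int_0^t\xi\chi_{(0,a)}$, so $k\in X'$ by (F4).

Next, cut $k\in X'$ at height $k^*(t)$ as in Step 7. Then $\|k_0\|_1\le\int_0^tk^*$ and $k_1^*\le\sigma\xi$, where $\sigma=Tk(t)/\xi(t)<\infty$. Hence $k\in L^1+M$. If $P$ is a linear contraction on $L^1$ and on $M$, then

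$$\int_0^t(Pk)^*\le\int_0^tk^*+\sigma\,\Xi(t)\le2\int_0^tTk .$$

By (F4) and (i), $P$ is bounded on $X'$. ∎

### 5.3. A second weight

Let $u,v>0$ be nonincreasing with $U$ finite. Let $\nu$ be an increasing bijection with inverse $\mu$, and take $H=H_{u,v,\nu}$ and $R=R_{u,v,\mu}$. The following two assertions contain [M, Theorem 3.17].

*(a) Conditions (iii), (iv) and (v) are equivalent.*

Identity (1), the monotonicity of $Hh$ and the bound $Rg\le Rg^*$ still hold. So Lemma 2 and Steps 3 and 4 apply unchanged. If (iv) holds with target $Y$, then $H:Y'\to X$ is bounded, so $\varrho\lesssim\|\cdot\|_{Y'}$. Then (v) follows from

$$\|g\|_{X'}\approx\|Rg^*\|_Y\lesssim\sup_{\varrho(h)\le1}\int h\,Rg^*\le\|g\|_{X'} .$$

*(b) Suppose also that $v=1/(\Xi\circ\mu)$, that $\varphi=u/\xi$ satisfies $\varphi\,\Xi\lesssim U$ a.e., and that $\varphi\circ\mu$ is equivalent to a quasiconcave function. Then these conditions imply that $T_\varphi g(t)=\varphi(t)^{-1}\operatorname{ess\,sup}_{s\ge t}\varphi(s)g^*(s)$ is bounded on $X'$.*

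Passing to an equivalent $\xi$, assume that $\varphi\circ\mu$ is quasiconcave. Then $\varphi$ is continuous and nondecreasing. For $g=g^*$ we have

$$\int_0^x\xi(r)\sup_{r\le s<x}\varphi(s)g(s)\,dr\lesssim\int_0^xgu .$$

Indeed, for $g=\chi_{(0,a)}$ with $a\le x$ this is the hypothesis $\varphi(a)\Xi(a)\lesssim U(a)$. The general case follows by writing $g=\int_0^\infty\chi_{\{g>\lambda\}}\,d\lambda$ and moving the supremum inside the integral.

Splitting the supremum in $T_\varphi g$ at $x=\mu(t)$ gives $RT_\varphi g(t)\lesssim Rg(t)+\sup_{s\ge t}F(s)$, where $F=(\varphi g)\circ\mu\lesssim Rg$. By quasiconcavity, $F\ge F(s)/2$ on $(s/2,s)$. So (2) gives $RT_\varphi g(t)\lesssim Rg(t)+(Rg)^*(t/3)$. Since $T_\varphi g$ is nonincreasing, Lemma 2(b) and (F4) finish the proof. ∎
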